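\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\bC}{\mathbb C}
\newcommand{\p}[1]{{\mathbb P^{#1}}}
\newcommand{\sEnd}{\mathcal End}
\newcommand{\sHom}{\mathcal Hom}
\newcommand{\sExt}{\mathcal Ext}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\title[Bundles with general hyperplane section]{Stable bundles and instantons\\ with general hyperplane section}
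\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a smooth hyperplane section of a polarized threefold $(X,h)$. We prove that every reflexive sheaf on $X$ restricting to a general stable bundle on $S$ is unobstructed. This holds for large second Chern class on any threefold, and for all Chern classes on Fano threefolds of index at least two. We then determine the threefolds to which general stable bundles of large second Chern class extend: they are those for which $K_X+2h$ is not big. On all other threefolds the codimension of the extendable bundles tends to infinity. On Fano threefolds of index at least two we extend general rank two bundles to even and odd instanton bundles. As a consequence, $\p3$ carries odd instanton bundles with expected splitting type for every admissible quantum number.
\end{abstract}
\maketitle

\section{Introduction}
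Let $X$ be a smooth projective threefold over $\bC$ with canonical divisor $K$. We fix an ample and globally generated line bundle $\cO_X(h)$ and a smooth surface $S\in|h|$. Stability always means $\mu$--stability with respect to $h$. We write $M_S(r,L,c)$ for the moduli space of stable bundles on $S$ of rank $r\ge2$, determinant $L$ and second Chern class $c$.

The space $M_S(r,L,c)$ is generically smooth of the expected dimension when $c$ is large (see \cite{G--L,OG}). Nothing similar holds on threefolds: on $\p3$ there are components of excess dimension with arbitrarily large second Chern class (see \cite{Ein}). For this reason most work on instanton bundles on Fano threefolds, such as \cite{Fa,A--C--G}, constructs particular bundles and checks that these are unobstructed. For classical instanton bundles on $\p3$, smoothness and irreducibility are the subject of \cite{J--V,Tik1,Tik2}. We do not use these last three papers.

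Our first aim is a smoothness theorem that does not depend on how a bundle was constructed.

\begin{definition}
An extension of a vector bundle $\cF$ on $S$ is a reflexive sheaf $\cE$ on $X$ with $\cE\otimes\cO_S\cong\cF$.
\end{definition}

By Grothendieck's effective Lefschetz theorem \cite{SGA2}, $\cF$ has an extension exactly when it extends to the formal completion of $X$ along $S$. We set $\Delta(\cE):=2rc_2(\cE)-(r-1)c_1(\cE)^2$, and a subscript $0$ denotes the trace--free part.

Section \ref{sGeneral} collects the known results that we need. In Section \ref{sSmooth} we prove the following theorem.

\begin{theorem}\label{tSmooth}
Let $M$ be an irreducible component of $M_S(r,L,c)$ whose general point satisfies
\begin{equation}\label{Hyp}
h^0\big(\sEnd_0(\cF)\otimes\omega_S(h)\big)=0.
\end{equation}

There is a dense open subset $M^\circ\subseteq M$ such that every extension $\cE$ of every $\cF\in M^\circ$ satisfies
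$$
\Ext^2_X(\cE,\cE)_0=\Ext^2_X(\cE,\cE(-h))_0=0.
$$
At such an $\cE$, the moduli space of stable sheaves with fixed determinant is smooth over $M^\circ$, of relative dimension
\begin{equation}\label{RelDim}
-\tfrac12\Delta(\cE)(K+2h)-(r^2-1)\chi(\cO_X(-h)).
\end{equation}
\end{theorem}

Condition \eqref{Hyp} holds on every $X$ for $c\gg0$. If $X$ is a Fano threefold of index $i_X\ge2$ and $\cO_X(h)$ is its fundamental line bundle, it holds for all stable bundles. On these threefolds, therefore, every obstructed stable bundle has special restriction to each smooth hyperplane section, whatever its rank and Chern classes.

\medbreak
The next question is when general bundles have extensions at all. Comparing expected dimensions does not settle it, because of the components of excess dimension. Sections \ref{sBig}, \ref{sCurves} and \ref{sNotBig} give the answer.

\begin{theorem}\label{tExtend}
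Let $r\ge2$.
\begin{enumerate}
\item Assume that $K+2h$ is big. For each $L\in\Pic(S)$ there is $\gamma>0$ such that, for $c\gg0$, the bundles having an extension lie in a closed subset of $M_S(r,L,c)$ of codimension at least $\gamma\sqrt c$.
\item Assume that $K+2h$ is not big. There is $\varepsilon\in\{0,1\}$ such that, for $c\gg0$, the general point of $M_S(r,-\varepsilon h,c)$ extends to a vector bundle on $X$. Here $c$ must be even if $(X,\cO_X(h))\cong(\p3,\cO_{\p3}(2))$.
\end{enumerate}
\end{theorem}

For instance, a surface in $\p3$ falls in the second case exactly when its degree is at most $2$.

\medbreak
Now let $X$ be a Fano threefold with fundamental line bundle $\cO_X(h)$. Let $\varepsilon\in\{0,1\}$ and $q:=\lfloor(i_X+1-\varepsilon)/2\rfloor$. In the terminology of Antonelli, Casnati and Genc \cite{A--C--G}, a stable rank $2$ bundle $\cE$ with $c_1(\cE)=-\varepsilon h$ is an {\sl instanton bundle} if $h^1(\cE(-qh))=0$. It is {\sl even} or {\sl odd} according to the parity of $\varepsilon$, and {\sl ordinary} if $i_X-\varepsilon$ is even. Its {\sl quantum number} is $k:=c_2(\cE)h$, which is even in the non--ordinary case by \cite[Theorem 1.4]{A--C--G}. In Section \ref{sInstanton} we prove the following two statements.

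\begin{theorem}\label{tInstanton}
Let $X$ be a Fano threefold with $i_X\ge2$ and very ample $\cO_X(h)$. If $(i_X,\varepsilon)=(2,1)$, assume that $X$ has Picard number one. Let $k\ge2$ be an integer, even if $i_X-\varepsilon$ is odd, with $M_S(2,-\varepsilon h,k)\ne\emptyset$.

The general $\cF\in M_S(2,-\varepsilon h,k)$ is the restriction of a stable instanton bundle. The extensions of $\cF$ form a smooth scheme of finite type and of pure dimension $(i_X-2)(4k-\varepsilon h^3)/2$. In particular, they are finite in number if $i_X=2$.
\end{theorem}

An odd instanton bundle on $\p3$ has {\sl expected splitting type} if its locus of jumping lines has pure codimension $2$. This is the hypothesis under which that locus is described in \cite[Proposition 9.8]{A--C--G}. According to \cite[Example 9.6]{A--C--G}, it was known to hold only for $k=2$.

\begin{corollary}\label{cJumping}
For each even $k\ge2$ there are odd instanton bundles on $\p3$ with quantum number $k$ and expected splitting type. Every odd instanton bundle with general plane section has this property.
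\end{corollary}

\medbreak
The closest earlier results are the following.
\begin{itemize}
\item Donaldson \cite{Don} showed that every bundle on $\p2$ which is trivial on a line extends to an instanton bundle on $\p3$. This gives the existence part of Theorem \ref{tInstanton} for $X=\p3$ and $\varepsilon=0$.
\item Dominance of the restriction map for Ulrich bundles on general cubic threefolds is proved in \cite{C--H}.
\item When $S$ is anticanonical, Tyurin observed that unobstructed families restrict to Lagrangian subvarieties (see \cite{Bea}). Section \ref{sBig} starts from the same duality.
\item The analogous relation between plane sections of space curves and twists of their normal bundles is studied in \cite{Per}. For the extension of bundles from curves see \cite{Kop,Mat}.
\item Smoothing an elementary transformation along a rational curve is a known technique (see \cite{B--F,Fa,J--M--T,A--C--G}). Section \ref{sCurves} adds control of the restriction to $S$.
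\end{itemize}

We do not settle the corresponding irreducibility problem: we do not know whether the instanton bundles with general hyperplane section and given charge form a single family.

\section{General results}\label{sGeneral}
The first result is \cite[Theorems B and D]{OG}; see also \cite{G--L} and \cite[Chapters 5 and 9]{H--L}.

\begin{theorem}\label{tOG}
Fix $r\ge2$ and $L,B\in\Pic(S)$. There is $\lambda>0$ such that, for $c\gg0$, the space $M_S(r,L,c)$ is non--empty and irreducible, and the locus where $h^0(\sEnd_0(\cF)\otimes B)\ne0$ has codimension at least $\lambda c$.
\end{theorem}

The second comes from adjunction theory: see \cite{Fuj,Ion} and \cite[Sections 7.2 and 7.3]{B--S}.

\begin{theorem}\label{tAdj}
If $K+2h$ is not big, then $(X,\cO_X(h))$ is one of the following: $(\p3,\cO(1))$, the quadric $(Q,\cO(1))$, a scroll over a curve, a del Pezzo threefold, a quadric fibration over a curve, a scroll over a smooth surface.

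If $K+2h$ is big, then $X$ is the blow up $\pi\colon X\to X'$ of finitely many points (possibly none) of a smooth threefold. If $P_1,\dots,P_m$ are the exceptional planes, then $h+\sum P_i$ is the pull--back of a divisor and $K+2h$ is the pull--back of an ample divisor.
\end{theorem}

Suppose that $S$ has a ruling with general fibre $f\cong\p1$, or that $S=\p2$ and $f$ is a line. A torsion--free sheaf $\cF$ on $S$ is {\sl prioritary} if $\Ext^2_S(\cF,\cF(-f))=0$. This is an open condition, and it implies $\Ext^2_S(\cF,\cF)=0$. By Serre duality it passes to subsheaves of finite colength, and it holds for stable sheaves when $h(K_S+f)<0$. The following is proved in \cite{Hi--La,Wal}.

\begin{theorem}\label{tWalter}
The stack of prioritary sheaves on $S$ with given rank $r\ge2$ and given numerical Chern classes is irreducible.
\end{theorem}

For a torsion--free sheaf $\cG$ set $b(\cG):=\mu_{\max}(\cG)-\mu_{\min}(\cG)$.

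\begin{lemma}\label{lCurve}
Let $C\subseteq S$ be a smooth connected curve, and let $Z\subseteq M_S(r,L,c)$ be an irreducible subvariety of codimension $e$. If the general $\cF\in Z$ satisfies $h^2(\sEnd_0(\cF)(-C))=0$, then it satisfies $b(\cF|_C)\le e+r^2$.
\end{lemma}
\begin{proof}
The vanishing makes restriction to $C$ a smooth morphism, near $\cF$, to the stack of bundles on $C$ with fixed determinant. The Harder--Narasimhan stratum with ranks $r_i$ and slopes $\mu_1>\mu_2>\cdots$ has codimension $\sum_{i<j}r_ir_j(\mu_i-\mu_j+g(C)-1)$, by \cite[Chapter 15]{LP}. For the stratum of $\cF|_C$ this number is at most $e$ and at least $b(\cF|_C)-r^2$.
\end{proof}

We end with some facts on extensions. An extension of a stable bundle is stable, and it is locally free along $S$. Its determinant is determined by $L$, because $\Pic(X)\to\Pic(S)$ is injective. Its Hilbert polynomial is determined by $(r,L,c)$ up to the constant term. By \cite[Theorem 4.4]{Lan} such reflexive sheaves form a bounded family. Hence the extensions of the points of $M_S(r,L,c)$ have a moduli scheme $R$ of finite type, with a restriction morphism
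$$
\rho\colon R\longrightarrow M_S(r,L,c).
$$

For $\cE\in R$ with restriction $\cF$, let $\cA:=R\sHom(\cE,\cE)_0$. Since $\cE$ has projective dimension at most one, $\cA$ is locally a complex of free modules in degrees $-1,0,1$. It is self--dual. For each divisor $B$ on $X$ we have $H^i(\cA(B))=\Ext^i_X(\cE,\cE(B))_0$, and this space is dual to $H^{3-i}(\cA(K-B))$. There is an exact triangle
\begin{equation}\label{Triangle}
\cA(B-h)\longrightarrow\cA(B)\longrightarrow\sEnd_0(\cF)(B),
\end{equation}
and the differential of $\rho$ at $\cE$ is the induced map $H^1(\cA)\to H^1(\sEnd_0(\cF))$. Finally $\operatorname{ch}(\cA)=r^2-1-\Delta(\cE)$, so Riemann--Roch gives
\begin{equation}\label{RR}
\chi(\cA(-h))=\tfrac12\Delta(\cE)(K+2h)+(r^2-1)\chi(\cO_X(-h)).
\end{equation}

\section{Extensions of a general bundle are unobstructed}\label{sSmooth}
The vanishing of $H^2(\cA(-h))$ clearly makes the differential of $\rho$ surjective. The key point is the converse.

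\begin{proposition}\label{pKey}
Let $\cE$ be an extension of a stable bundle $\cF$ satisfying \eqref{Hyp}.

If $H^1(\cA)\to H^1(\sEnd_0(\cF))$ is surjective, then $H^i(\cA)=H^i(\cA(-h))=0$ for $i=2,3$.
\end{proposition}
\begin{proof}
Let $V:=H^0(\cO_X(h))$ and let $s\in V$ be an equation of $S$. Set
$$
N_t:=H^1\big(\cA(K+th)\big).
$$
Then $\bigoplus_tN_t$ is a graded module over the symmetric algebra of $V$.

The divisor $K+2h$ restricts to $K_S+h$. So \eqref{Hyp} gives $h^0(\sEnd_0(\cF)(K+th))=0$ for $t\le2$. By \eqref{Triangle}, multiplication $s\colon N_{t-1}\to N_t$ is injective for $t\le2$. For the same reason $H^0(\cA(K+th))$ does not depend on $t\le2$. It vanishes for $t\ll0$, whence
\begin{equation}\label{NoSections}
H^0\big(\cA(K+th)\big)=0\qquad\text{for }t\le2.
\end{equation}
By duality this proves the assertion for $i=3$.

We have $h^2(\sEnd_0(\cF))=0$ by \eqref{Hyp}. Together with the surjectivity assumption, this shows that $s\colon H^2(\cA(-h))\to H^2(\cA)$ is bijective. Dually, $s\colon N_0\to N_1$ is bijective. It remains to prove $N_0=0$.

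For $x\in V$ define $A_x:=s^{-1}x\in\operatorname{End}(N_0)$. For $x,y\in V$ and $\xi\in N_0$ we have
$$
s^2A_xA_y\xi=sxA_y\xi=xy\xi\quad\text{in }N_2.
$$
As $s^2\colon N_0\to N_2$ is injective, the operators $A_x$ commute. If $N_0\ne0$, they have a common eigenvector $\xi\ne0$. Its eigenvalue is a linear function of $x$, so $\xi$ is annihilated by a hyperplane $V'\subseteq V$.

The base locus of $V'$ is a fibre of the finite morphism defined by $|h|$, so it is finite. Three general elements $x_1,x_2,x_3\in V'$ thus define a zero--dimensional scheme $\Gamma$. Their Koszul complex
$$
\cO_X\longrightarrow\cO_X(h)^{\oplus3}\longrightarrow\cO_X(2h)^{\oplus3}\longrightarrow\cO_X(3h),
$$
placed in degrees $0,\dots,3$, is quasi--isomorphic to $\cO_\Gamma[-3]$. Tensoring it with $\cA(K)$ yields a spectral sequence
$$
E_1^{a,j}=H^j\big(\cA(K+ah)\big)\otimes\wedge^a\bC^3\ \Longrightarrow\ H^{a+j-3}\big(\cA\otimes^{\mathbf L}\cO_\Gamma\big).
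$$

Consider $\xi\in E_1^{0,1}$. We have $d_1\xi=(x_1\xi,x_2\xi,x_3\xi)=0$. The target of $d_2$ is a subquotient of $E_1^{2,0}$, which is zero by \eqref{NoSections}. The target of $d_3$ is a subquotient of $E_1^{3,-1}=0$. No differential ends in the column $a=0$. So $\xi$ survives, and $H^{-2}(\cA\otimes^{\mathbf L}\cO_\Gamma)\ne0$. This is impossible, because $\cA$ is locally a complex of free modules in degrees at least $-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tSmooth}]
The open subset of $M$ where \eqref{Hyp} holds is smooth. Stratify its preimage in $R$ by finitely many smooth varieties. By generic smoothness there is a dense open subset $M^\circ$ over which each stratum is smooth or empty. For every $\cE\in\rho^{-1}(M^\circ)$, the differential of $\rho$ is then surjective already on the tangent space to the stratum of $\cE$.

Proposition \ref{pKey} gives the two vanishings. Hence $R$ is smooth at $\cE$, and so is $\rho$. Since $\cF$ is simple, the kernel of the differential is $H^1(\cA(-h))$. We have $H^0(\cA(-h))=0$ by stability, and $H^i(\cA(-h))=0$ for $i=2,3$. The dimension \eqref{RelDim} now follows from \eqref{RR}.
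\end{proof}

\section{Extensions when $K+2h$ is big}\label{sBig}
The idea is to bound $\chi(\cA(-h))$ from above in terms of the corank of the differential of $\rho$.

\begin{proof}[Proof of Theorem \ref{tExtend} (1)]
We use the notation of Theorem \ref{tAdj}. For $n\gg0$, the divisor $n(K+2h)-h-\sum P_i$ is the pull--back of a very ample divisor, and $(n-1)h-K$ is very ample. Fix such an $n$. Fix also smooth connected surfaces, transversal to $S$,
$$
D_0\in\Big|n(K+2h)-h-\sum P_i\Big|,\qquad D_1\in|(n-1)h-K|,\qquad D_2\in|h|.
$$
Each $P_i$ meets $S$ in a line. So for each $D\in\mathcal D:=\{D_0,D_1,D_2,P_1,\dots,P_m\}$ the curve $C_D:=D\cap S$ is smooth and connected.

Let $Z$ be an irreducible component of the closure of $\rho(R)$, of codimension $e$, and set $u:=e+1$. We will prove $c\le O(u^2)$, which implies the statement. Here and below the implied constants depend only on $X$, $h$, $S$, $r$, $L$ and $\mathcal D$.

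By Theorem \ref{tOG} we may assume that the general $\cF\in Z$ satisfies
$$
h^2\big(\sEnd_0(\cF)(-C_D)\big)=0\qquad\text{for all }D\in\mathcal D,
$$
since otherwise $c\le O(e)$. In particular $M_S(r,L,c)$ is smooth at $\cF$. By generic smoothness, $\cF$ has an extension $\cE$ at which the differential of $\rho$ has corank at most $e$.

\smallskip
{\sl Step 1: estimates on the surfaces $D\in\mathcal D$.}
Lemma \ref{lCurve} gives $b(\cF|_{C_D})\le O(u)$. A bundle on a curve has no sections if $\mu_{\max}<0$, and otherwise $h^0$ is at most its rank times $\mu_{\max}+1$. Hence, for each fixed divisor $B$,
\begin{equation}\label{H0Curve}
h^0\big(\sEnd(\cF)(B)|_{C_D}\big)\le O(u),\qquad
\sum_{j\ge1}h^0\big(\sEnd(\cF)(-jh)|_{C_D}\big)\le O(u^2).
\end{equation}
The sheaf $\cE|_D$ is torsion--free, because $\cE$ is reflexive. Filtering homomorphisms by their order of vanishing along $C_D$, we get
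\begin{equation}\label{H0Surface}
\dim\Hom_D\big(\cE|_D,\cE|_D(-h)\big)\le O(u^2).
\end{equation}
Saturated subsheaves of $\cE|_D$ restrict to subsheaves of $\cF|_{C_D}$ with the same slope, so $b(\cE|_D)\le b(\cF|_{C_D})$. Apply the Bogomolov inequality to the Harder--Narasimhan factors of $\cE|_D$, and the Hodge index theorem to their first Chern classes. This gives
\begin{equation}\label{Bog}
\Delta(\cE)D\ge-\frac{r^2\,b(\cE|_D)^2}{h^2D}\ge-O(u^2).
\end{equation}

\smallskip
{\sl Step 2: the bound on $\chi(\cA(-h))$.}
For a divisor $B$, let $U(B)$ be the image of $H^1(\cA(B))\to H^1(\sEnd_0(\cF)(B))$. For $B=K+h$ this map is dual to the connecting map $H^1(\sEnd_0(\cF))\to H^2(\cA(-h))$. The rank of the latter is the corank of the differential of $\rho$. Thus $\dim U(K+h)\le e$.

Multiplication by an equation of $D_2$ maps $U(B-h)$ into $U(B)$. Its kernel has dimension at most $h^0(\sEnd_0(\cF)(B)|_{C_{D_2}})$. By \eqref{H0Curve}, it follows that
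$$
\dim U(K+h-jh)\le O(u)\qquad\text{for }0\le j\le n.
$$
Triangle \eqref{Triangle} gives $h^1(\cA(B))\le h^1(\cA(B-h))+\dim U(B)$. Summing over these values of $j$, we obtain
$$
h^2(\cA(-h))=h^1(\cA(K+h))\le h^1(\cA(K-nh))+O(u).
$$
Now $K-nh+D_1$ is linearly equivalent to $-h$. Restriction to $D_1$ and \eqref{H0Surface} therefore give
$$
h^1(\cA(K-nh))\le h^1(\cA(-h))+O(u^2).
$$
As $h^0(\cA(-h))=0$, we conclude that
$$
\chi(\cA(-h))\le h^2(\cA(-h))-h^1(\cA(-h))\le O(u^2).
$$

\smallskip
{\sl Step 3: conclusion.}
By \eqref{RR} we have $\Delta(\cE)(K+2h)\le O(u^2)$. Using \eqref{Bog},
$$
2rc-(r-1)L^2=\Delta(\cE)h=n\Delta(\cE)(K+2h)-\Delta(\cE)D_0-\sum_i\Delta(\cE)P_i\le O(u^2).\qedhere
$$
\end{proof}

\section{Elementary transformations along rational curves}\label{sCurves}
In this section $S$ is ruled or is $\p2$, so that prioritary sheaves are defined.

\begin{definition}
A vector bundle $\cE$ on $X$ is good if $h^2(\sEnd(\cE)(-h))=0$ and $\cE|_S$ is prioritary.
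\end{definition}

A good bundle has $h^2(\sEnd(\cE|_S))=0$, hence $h^2(\sEnd(\cE))=0$. Moreover $H^1(\sEnd(\cE))\to H^1(\sEnd(\cE|_S))$ is surjective. So restriction to $S$ is a smooth morphism of stacks at $\cE$, and Theorem \ref{tWalter} gives the next lemma.

\begin{lemma}\label{lGood}
The restrictions of the bundles in any open neighbourhood of a good bundle cover a dense open substack of the corresponding stack of prioritary sheaves.
\end{lemma}

\begin{definition}
Let $\cE$ be a rank $2$ bundle on $X$. Let $C\subseteq X$ be a smooth rational curve, transversal to $S$, with globally generated normal bundle $\cN$. We call $C$ admissible for $\cE$ if there is $\cL\in\Pic(C)$ such that
$$
\cL^2\cong\det(\cN)\otimes\det(\cE),\qquad h^1(\cN(-h))=h^1(\cE^\vee\otimes\cL(-h))=0.
$$
\end{definition}

Set $d:=hC$. The summands of $\cN$ and of $\cE^\vee\otimes\cL$ then have degree at least $d-1$. In particular $h^1(\det(\cN)(-h))=0$, and the general morphism $\varphi\colon\cE\to\cL$ is surjective. For surjective $\varphi$ we define $\cT_\varphi$ by
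\begin{equation}\label{seqT}
0\longrightarrow\cT_\varphi\longrightarrow\cE\overset{\varphi}\longrightarrow\cL\longrightarrow0.
\end{equation}
Then $c_1(\cT_\varphi)=c_1(\cE)$ and $c_2(\cT_\varphi)=c_2(\cE)+[C]$.

\begin{proposition}\label{pAttach}
Let $\cE$ be a good rank $2$ bundle and let $C$ be admissible for $\cE$.

The sheaves $\cT_\varphi$ are smooth points of one irreducible component of the stack of sheaves on $X$. The general point $\cE'$ of this component is a good vector bundle, and a general deformation of $C$ is admissible for $\cE'$.
\end{proposition}
\begin{proof}
Write $\cT:=\cT_\varphi$, $\cH:=\sHom(\cT,\cT)$ and $\cX:=\sExt^1(\cT,\cT)$. Let $A\cong\det(\cE)\otimes\cL^{-1}$ be the kernel of $\cE|_C\to\cL$.

\smallskip
{\sl Step 1: smoothing.}
Locally $\cT\cong\mathcal I_{C|X}\oplus\cO_X$. So $\cT$ has projective dimension one, and $\cH$ is the kernel of the natural surjection
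$$
\sEnd(\cE)\longrightarrow\sHom(A,\cL)\cong\det(\cN).
$$
Therefore $h^2(\cH)=h^2(\cH(-h))=0$.

We have $\cX\cong\sExt^1(\cT,\cO_X)\otimes\cT\cong\cL^{-1}\otimes\det(\cN)\otimes\cT|_C$. By \eqref{seqT}, $\cT|_C$ is an extension of $A$ by $\cL\otimes\cN^\vee$. This gives
\begin{equation}\label{seqX}
0\longrightarrow\cN\longrightarrow\cX\longrightarrow\det(\cE)\otimes\cL^{-2}\otimes\det(\cN)\cong\cO_C\longrightarrow0,
\end{equation}
so $h^1(\cX)=0$. The local--to--global spectral sequence yields $\Ext^2_X(\cT,\cT)=0$ and
\begin{equation}\label{seqLG}
0\longrightarrow H^1(\cH)\longrightarrow\Ext^1_X(\cT,\cT)\longrightarrow H^0(\cX)\longrightarrow0.
\end{equation}
The surjections $\varphi$ form an irreducible family. Hence all the $\cT_\varphi$ are smooth points of a single component $\mathfrak Y$.

Since $h^1(\cN)=0$, there is a one--parameter deformation of $\cT$ whose tangent vector has non--zero image in $H^0(\cO_C)$. Near a point of $C=\{x=y=0\}$, the sheaf $\cT$ is the cokernel of $(x,y,0)\colon\cO_X\to\cO_X^{\oplus3}$. The deformation, with parameter $t$, is the cokernel of a map $(x+ta_1,y+ta_2,ta_3)$ in which $a_3$ is a unit. So its general member is locally free, and the same holds for the general point of $\mathfrak Y$.

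\smallskip
{\sl Step 2: the differential of restriction at $\cT_\varphi$.}
Let $\cF:=\cE|_S$ and $\cG:=\cT|_S$. Then $\cG\subseteq\cF$ has finite colength, so it is prioritary. It depends only on the lines $A_p\subseteq\cF_p$ in the fibres at the $d$ points $p\in C\cap S$.

By transversality, $\sHom(\cG,\cG)\cong\cH|_S$ and $\sExt^1(\cG,\cG)\cong\cX|_S$. Also $h^2(\cH|_S)=h^2(\sEnd(\cF))=0$. So restriction maps \eqref{seqLG} to the exact sequence
$$
0\longrightarrow H^1(\cH|_S)\longrightarrow\Ext^1_S(\cG,\cG)\longrightarrow H^0(\cX|_S)\longrightarrow0.
$$
The quotient in \eqref{seqX} gives a surjection, which depends only on $\cG$,
$$
\tau\colon\Ext^1_S(\cG,\cG)\longrightarrow W:=\bigoplus_{p\in C\cap S}\det(\cF_p)\otimes(\cF_p/A_p)^{-2}\otimes\det(T_pS).
$$

Let $V_\varphi$ be the image of $\Ext^1_X(\cT_\varphi,\cT_\varphi)$ in $\Ext^1_S(\cG,\cG)$. The map $H^1(\cH)\to H^1(\cH|_S)$ is surjective because $h^2(\cH(-h))=0$. The map $H^0(\cN)\to H^0(\cN|_S)$ is surjective because $h^1(\cN(-h))=0$. Therefore
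$$
V_\varphi=\tau^{-1}(\bC\,w_\varphi),
$$
where $w_\varphi\in W$ is obtained from a fixed generator of $\det(\cE)\otimes\cL^{-2}\otimes\det(\cN)$ through the isomorphisms $\varphi(p)\colon\cF_p/A_p\to\cL_p$ and $T_pS\cong\cN_p$. All $d$ coordinates of $w_\varphi$ are non--zero.

For $d>1$ the space $V_\varphi$ is a proper subspace, so we let $\varphi$ vary. Since $h^1(\cE^\vee\otimes\cL(-h))=0$, for general $(\lambda_p)\in\bC^d$ there is a surjection $\varphi'$ with $\varphi'(p)=\lambda_p\varphi(p)$ for all $p\in C\cap S$. Then $\cT_{\varphi'}|_S=\cG$, and the coordinates of $w_{\varphi'}$ are those of $w_\varphi$ multiplied by $\lambda_p^2$. Hence the union of the spaces $V_{\varphi'}$ is dense in $\Ext^1_S(\cG,\cG)$.

\smallskip
{\sl Step 3: dominance.}
Shrink $\mathfrak Y$ to a smooth open substack containing all the $\cT_\varphi$ and consisting of torsion--free sheaves with $\Ext^2=0$ and prioritary restriction. We claim that restriction from $\mathfrak Y$ to the stack $\mathfrak P$ of prioritary sheaves is dominant.

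Let $U\to\mathfrak P$ be a smooth connected chart, and let $o\in U$ lie over $\cG$. If the claim fails, the image of the smooth stack $U\times_{\mathfrak P}\mathfrak Y$ lies in a proper closed subset $Z\subseteq U$. Every tangent vector to a smooth stack is tangent to an arc. So the preimages of all the $V_{\varphi'}$ in $T_oU$ lie in the tangent cone of $Z$ at $o$. This cone has dimension less than $\dim U$, which contradicts Step 2.

By generic smoothness, $H^1(\sEnd(\cE'))\to H^1(\sEnd(\cE'|_S))$ is surjective for general $\cE'\in\mathfrak Y$. Then $H^2(\sEnd(\cE')(-h))$ embeds in $H^2(\sEnd(\cE'))=0$. So $\cE'$ is good.

Finally, $\cN$ is globally generated, so a general deformation $C'$ of $C$ misses $C$ (see \cite[Proposition II.3.7]{Kol}). It is admissible for $\cE$, and $\cT|_{C'}\cong\cE|_{C'}$. By semicontinuity it is admissible for $\cE'$.
\end{proof}

The proposition can thus be iterated, and $\deg(\cL)$ stays the same at each step.

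\section{Extensions when $K+2h$ is not big}\label{sNotBig}
\begin{proof}[Proof of Theorem \ref{tExtend} (2)]
We go through the list in Theorem \ref{tAdj}.

First let $X$ be a scroll over a surface $Y$, and take $\varepsilon=0$. The morphism $S\to Y$ is birational and its positive--dimensional fibres are lines, so it is the blow up of distinct points. By Theorem \ref{tOG}, for $c\gg0$ restriction to each exceptional curve is smooth at the general $\cF\in M_S(r,0,c)$. So the general $\cF$ is trivial on these curves. It is then the pull--back of a bundle on $Y$, and hence it extends to $X$.

In the remaining cases $S$ is ruled or is $\p2$. Thus $h^2(\cO_S)=0$, and Kodaira vanishing gives $h^2(\cO_X(th))=0$ for $t\le0$. Each of these threefolds is covered by lines $C$ with the following invariants. For the fibrations we use lines in the fibres.
$$
\begin{array}{l|c|c|c|c}
 & hC & \cN & \varepsilon & \deg(\cL)\\ \hline
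(\p3,\cO(1)) & 1 & \cO(1)^{\oplus2} & 0 & 1\\
(\p3,\cO(2)) & 2 & \cO(1)^{\oplus2} & 0 & 1\\
Q,\ \text{scrolls over a curve} & 1 & \cO\oplus\cO(1) & 1 & 0\\
\text{other del Pezzo threefolds, quadric fibrations} & 1 & \cO^{\oplus2} & 0 & 0
\end{array}
$$
In each case $h^1(\cN(-h))=h^1(\cL(-h))=0$.

Set $\cE_0:=\cO_X\oplus\cO_X(-\varepsilon h)$. When $\varepsilon=1$ the surface $S$ is ruled by lines, so $(K_S+f+\varepsilon h)f<0$ in all cases. It follows that $\cE_0|_S\oplus\cO_S^{\oplus r-2}$ is prioritary. Hence $\cE_0$ is good, and a general $C$ is admissible for it.

Iterating Proposition \ref{pAttach}, we obtain good bundles $\cE_j$ with $c_2(\cE_j)h=j\,hC$. By \eqref{seqT} and semicontinuity, we may assume at each step that
$$
h^2(\cE_j)=h^2(\cE_j(-h))=0
$$
and that $\cE_j|_S\oplus\cO_S^{\oplus r-2}$ is prioritary. We may also keep $\det(\cE_j)\cong\cO_X(-\varepsilon h)$, since deformations with fixed determinant are unobstructed and goodness is invariant under twisting. As $\cE_j^\vee\cong\cE_j(\varepsilon h)$, the bundle $\cE_j\oplus\cO_X^{\oplus r-2}$ is good.

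By Lemma \ref{lGood}, the restrictions of vector bundles on $X$ contain a dense open substack of the prioritary stack with $c=j\,hC$. For $c\gg0$, Theorem \ref{tOG} shows that the general stable bundle is prioritary, so this substack contains stable bundles. Twisting by $\Pic^0(X)\cong\Pic^0(S)$, we get a non--empty open subset of the irreducible space $M_S(r,-\varepsilon h,c)$ consisting of restrictions of vector bundles.
\end{proof}

\section{Even and odd instanton bundles}\label{sInstanton}
\begin{proof}[Proof of Theorem \ref{tInstanton}]
The surface $S$ is a plane, a quadric or a del Pezzo surface of degree at least $3$. Hence $h(K_S+f)<0$, and stable bundles on $S$ are prioritary.

In the ordinary case let $C$ be a general line of a covering family. In the non--ordinary case let $C$ be a general conic. The normal bundle of a general conic is $\cO(2)\oplus\cO(4)$ on $\p3$ and $\cO(2)^{\oplus2}$ on $Q$. On the del Pezzo threefolds of degree $3$, $4$ and $5$ it is $\cO(1)^{\oplus2}$, because two general points lie on a smooth conic. So $h^1(\cN(-h))=0$ in all cases.

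The square root $\cL$ of $\det(\cN)(-\varepsilon h)$ has degree $q-1$ on lines and $2q-2$ on conics. Thus
\begin{equation}\label{H0L}
h^0(\cL(-qh))=0.
\end{equation}
We first find a good bundle $\cE_0$ with $c_1(\cE_0)=-\varepsilon h$ and $h^1(\cE_0(-qh))=0$, for which $C$ is admissible.

If $(i_X,\varepsilon)\ne(2,1)$, then $\deg(\cL(-h))\ge-1$. As in Section \ref{sNotBig}, the bundle $\cE_0:=\cO_X\oplus\cO_X(-\varepsilon h)$ has these properties.

If $(i_X,\varepsilon)=(2,1)$, we use the bundle attached to $C$ by the Serre correspondence, as in \cite[Section 5]{A--C--G}:
$$
0\longrightarrow\cO_X(-h)\longrightarrow\cE_0\longrightarrow\mathcal I_{C|X}\longrightarrow0.
$$
It has $c_2(\cE_0)h=2$ and $h^1(\cE_0(-h))=h^1(\cE_0)=h^2(\cE_0)=0$. Moreover $\cE_0|_C\cong\cN(-h)\cong\cO(-1)^{\oplus2}$ and $\cL\cong\cO_C$, so $C$ is admissible.

The bundle $\sEnd(\cE_0)(-h)\cong\cE_0\otimes\cE_0$ is an extension of $\cE_0\otimes\mathcal I_{C|X}$ by $\cE_0(-h)$. We have
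$$
h^2(\cE_0(-h))=h^1(\cE_0)=0,\qquad h^2(\cE_0\otimes\mathcal I_{C|X})\le h^1(\cE_0|_C)+h^2(\cE_0)=0.
$$
Hence $h^2(\sEnd(\cE_0)(-h))=0$. Since $h^1(\cN(-h))=0$, the two points of $C\cap S$ are general in $S$. Every curve in $S$ through both therefore has degree at least $3$. So line subbundles of $\cE_0|_S$ have degree at most $-3$, which is less than $-h^3/2$. Thus $\cE_0|_S$ is stable and $\cE_0$ is good.

Now iterate Proposition \ref{pAttach}. By \eqref{seqT}, \eqref{H0L} and semicontinuity, the vanishing of $h^1(\cE(-qh))$ is preserved at each step. We reach a good bundle with this vanishing and with $c_2(\cE)h=k$. By Lemma \ref{lGood}, the general $\cF\in M_S(2,-\varepsilon h,k)$ is the restriction of a bundle with the same vanishing. That bundle is stable because $\cF$ is, so it is an instanton bundle.

The last assertion follows from Theorem \ref{tSmooth}, since $K+2h=(2-i_X)h$, $\Delta(\cE)h=4k-\varepsilon h^3$ and $\chi(\cO_X(-h))=0$.
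\end{proof}

\begin{proof}[Proof of Corollary \ref{cJumping}]
Let $S\subseteq\p3$ be a plane. The space $M_S(2,-h,k)$ is non--empty by \cite{Hu}. By Theorem \ref{tInstanton} it suffices to prove the second assertion.

The general $\cF\in M_S(2,-h,k)$ has finitely many jumping lines (see also \cite{Hu}). Indeed $h^2(\sEnd(\cF)(-h))=0$ for all stable $\cF$, so restriction to any given line is smooth. The unbalanced rank $2$ bundles of degree $-1$ on $\p1$ have codimension $2$, while the lines in $S$ depend on two parameters.

Let $\cE$ be a vector bundle extending such an $\cF$. Its jumping lines are the lines $\ell$ with $h^1(\cE|_\ell)\ne0$. Since $\chi(\cE|_\ell)=1$, their locus is locally defined by the maximal minors of an $a\times(a+1)$ matrix. So each of its components has codimension at most $2$ in the Grassmannian. A component of codimension at most $1$ would meet the plane of lines contained in $S$ in at least a curve. This is impossible, because $\cF$ has finitely many jumping lines.
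\end{proof}

\begin{thebibliography}{44}

\bibitem{A--C--G}
V. Antonelli, G. Casnati, O. Genc: \emph{Even and odd instanton bundles on Fano threefolds}. arXiv:2105.00632 [math.AG].

\bibitem{Bea}
A. Beauville: \emph{Vector bundles on Fano threefolds and $K3$ surfaces}. arXiv:1906.03594 [math.AG].

\bibitem{B--S}
M.C. Beltrametti, A.J. Sommese: \emph{The adjunction theory of complex projective varieties}. De Gruyter (1995).

\bibitem{B--F}
M.C. Brambilla, D. Faenzi: \emph{Moduli spaces of rank-$2$ ACM bundles on prime Fano threefolds}. Michigan Math. J. \textbf{60} (2011), 113--148.

\bibitem{C--H}
M. Casanellas, R. Hartshorne, F. Geiss, F.-O. Schreyer: \emph{Stable Ulrich bundles}. Internat. J. Math. \textbf{23} (2012), 1250083.

\bibitem{Don}
S.K. Donaldson: \emph{Instantons and geometric invariant theory}. Comm. Math. Phys. \textbf{93} (1984), 453--460.

\bibitem{Ein}
L. Ein: \emph{Generalized null correlation bundles}. Nagoya Math. J. \textbf{111} (1988), 13--24.

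\bibitem{Fa}
D. Faenzi: \emph{Even and odd instanton bundles on Fano threefolds of Picard number one}. Manuscripta Math. \textbf{144} (2014), 199--239.

\bibitem{Fuj}
T. Fujita: \emph{On polarized manifolds whose adjoint bundles are not semipositive}. Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. 10 (1987), 167--178.

\bibitem{G--L}
D. Gieseker, J. Li: \emph{Moduli of high rank vector bundles over surfaces}. J. Amer. Math. Soc. \textbf{9} (1996), 107--151.

\bibitem{SGA2}
A. Grothendieck: \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}. North--Holland (1968).

\bibitem{Hi--La}
A. Hirschowitz, Y. Laszlo: \emph{Fibr\'es g\'en\'eriques sur le plan projectif}. Math. Ann. \textbf{297} (1993), 85--102.

\bibitem{Hu}
K. Hulek: \emph{Stable rank-$2$ vector bundles on $\mathbb P_2$ with $c_1$ odd}. Math. Ann. \textbf{242} (1979), 241--266.

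\bibitem{H--L}
D. Huybrechts, M. Lehn: \emph{The geometry of moduli spaces of sheaves}. Second edition, Cambridge U.P. (2010).

\bibitem{Ion}
P. Ionescu: \emph{Generalized adjunction and applications}. Math. Proc. Cambridge Philos. Soc. \textbf{99} (1986), 457--472.

\bibitem{J--M--T}
M. Jardim, D. Markushevich, A.S. Tikhomirov: \emph{New divisors in the boundary of the instanton moduli space}. Mosc. Math. J. \textbf{18} (2018), 117--148.

\bibitem{J--V}
M. Jardim, M. Verbitsky: \emph{Trihyperk\"ahler reduction and instanton bundles on $\bC\p3$}. Compos. Math. \textbf{150} (2014), 1836--1868.

\bibitem{Kol}
J. Koll\'ar: \emph{Rational curves on algebraic varieties}. Springer (1996).

\bibitem{Kop}
J. Kopper: \emph{Stability conditions for restrictions of vector bundles on projective surfaces}. arXiv:1802.07403 [math.AG].

\bibitem{Lan}
A. Langer: \emph{Semistable sheaves in positive characteristic}. Ann. of Math. \textbf{159} (2004), 251--276.

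\bibitem{LP}
J. Le Potier: \emph{Lectures on vector bundles}. Cambridge U.P. (1997).

\bibitem{Mat}
S. Mathur: \emph{Extending vector bundles from curves}. arXiv:2010.03221 [math.AG].

\bibitem{OG}
K.G. O'Grady: \emph{Moduli of vector bundles on projective surfaces: some basic results}. Invent. Math. \textbf{123} (1996), 141--207.

\bibitem{Per}
D. Perrin: \emph{Courbes passant par $m$ points g\'en\'eraux de $\p3$}. M\'em. Soc. Math. France \textbf{28--29} (1987).

\bibitem{Tik1}
A.S. Tikhomirov: \emph{Moduli of mathematical instanton vector bundles with odd $c_2$ on projective space}. Izv. Math. \textbf{76} (2012), 991--1073.

\bibitem{Tik2}
A.S. Tikhomirov: \emph{Moduli of mathematical instanton vector bundles with even $c_2$ on projective space}. Izv. Math. \textbf{77} (2013), 1195--1223.

\bibitem{Wal}
C. Walter: \emph{Irreducibility of moduli spaces of semi-stable sheaves on birationally ruled surfaces}. Algebraic geometry (Catania, 1993/Barcelona, 1994), Lecture Notes in Pure and Appl. Math. 200, Dekker (1998), 201--211.

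\end{thebibliography}
\end{document}
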